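# A short proof of the dense Loebl–Komlós–Sós theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hladký and Piguet, and independently Cooley, proved the Loebl–Komlós–Sós conjecture for large dense graphs. We give a short proof of their theorem at full strength. It uses only the regularity lemma and textbook matching theory.

## 1. Introduction

Loebl, Komlós and Sós [5] conjectured that a graph in which at least half of the vertices have degree at least $k$ contains every tree with $k$ edges. We prove the dense case.

**Theorem.** *For every $q>0$ there is $n_0$ such that the following holds for all $n>n_0$ and $k>qn$. If an $n$-vertex graph has at least $n/2$ vertices of degree at least $k$, then it contains every tree with $k$ edges.*

**Previous work.** For $k=n/2$ and large $n$, Ajtai, Komlós and Szemerédi [1] proved an approximate version, and Zhao [12] proved the exact one. Piguet and Stein [9] proved an approximate version for $k>qn$. An approximate version for all large $k$ is proved in [6].

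The Theorem itself is due to Hladký and Piguet [7] and to Cooley [2]. These are the only proofs I know of. They occupy 68 and 39 journal pages, and the first also imports arguments from [12]. The Erdős–Sós conjecture now has a short proof, found by GPT-6 Astra (see [11]). That result does not apply here, since the average degree may be only about $k/2$, and we do not use it.

**What is new.** The contribution is the proof, which has three main simplifications.

1. A single embedding lemma (Lemma 4) reduces every use of regularity to an inequality between numerical loads.
2. A single formula (Lemma 5) measures the room gained when a neighbourhood splits the edges of a matching. Stability then follows from one rematching.
3. The extremal case reduces to one exact inequality (Lemma 8) and one double count.

**What is borrowed.** The outline comes from [1, 9, 12, 7]: cut the tree into seeds and shrubs, apply the Gallai–Edmonds theorem to the reduced graph, and treat nearly isolated $k$-sets separately. Leaving such a set along short paths is also done in [7]. Lemma 1 is essentially [12, Fact 7.2]. Our plans are related to the skew-matchings of [3], and the deletion count in Lemma 2 also appears in [10]. No result of these papers is assumed.

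**Tools.** We use the theorems of Hall and König, and the fact that a graph with $v$ vertices and $e$ edges has a subgraph of minimum degree at least $e/v$. We also use the following two results.

* **Regularity lemma** (see [8]). For each $\varepsilon>0$ there is $t_0$ with the following property. Let a graph on $n\ge t_0$ vertices have its vertex set split into two parts. Then there are $t$ disjoint *clusters* of equal size, with $1/\varepsilon\le t\le t_0$, each inside one part. They cover all but $\varepsilon n$ vertices, and all but $\varepsilon t^2$ pairs of them are $\varepsilon$-regular.
* **Gallai–Edmonds theorem** [4, Theorem 2.2.3]. Every graph $R$ has a vertex set $Q$ that can be matched into distinct components of $R-Q$, such that every component of $R-Q$ is factor-critical. (Deleting any one vertex of a factor-critical graph leaves a graph with a perfect matching.)

## 2. Set-up

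Suppose the Theorem fails for some $q$. Then there is a sequence of pairs $(G,T)$ in which $T$ is a tree with $k\to\infty$ edges, $T\not\subseteq G$, $n=|G|\le k/q$, and
$$L=\{v:\deg v\ge k\}\quad\text{satisfies}\quad |L|\ge n/2 .$$
For each $T$, choose such a nonempty $G$ with as few vertices as possible. Note that $n=\Theta(k)$.

All asymptotic notation refers to this sequence, and $\Omega(k)$ means at least a positive constant times $k$. We pass to subsequences freely, so a nonnegative quantity that is not $o(k)$ may be assumed to be $\Omega(k)$. Bounds stated for all members of a family are uniform over that family.

Leaves of $T$ whose neighbours are mapped into $L$ can always be embedded last, greedily. We use this several times.

**Lemma 1.** *Let $P$ be a vertex cover of $T$, and let $p=|P|$. There are no disjoint nonempty sets $X\subseteq L$ and $Y$ such that $G[X,Y]$ has minimum degree at least $p$, and either $P$ is independent or $G[X]$ has minimum degree at least $p$.*

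*Proof.* Root $T$ in $P$. Each non-leaf outside $P$ has a child in $P$, so there are at most $p$ such vertices. Embed greedily from the root, mapping $P$ into $X$ and these non-leaves into $Y$. Add the remaining leaves last. This gives $T\subseteq G$. ∎

**Lemma 2.** *There are no disjoint sets $X\subseteq L$ and $Y$ with $|X|\ge|Y|>0$ and $e(X,Y)\ge(k-o(k))|X|$.*

*Proof.* Suppose there are. By Lemma 1, applied to the smaller colour class of $T$, we can delete the vertices of $G[X,Y]$ one by one so that each has degree at most $k/2$ when deleted. There are at least $k-o(k)$ vertices, and each of the last $\lfloor k/4\rfloor$ has degree at most $k/4$ when deleted. So $e(X,Y)\le k|X|-\Omega(k^2)$. This is a contradiction, as $|X|=O(k)$. ∎

Call $U\subseteq V(G)$ *isolated* if only $o(k^2)$ edges leave it, and *rich* if $|U\cap L|\ge|U|/2-o(k)$. A *block* is an isolated rich set of size $k+o(k)$.

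**Proposition 3.** *Every isolated rich set $U_0$ of size $\Omega(k)$ contains a block.*

We prove this in Sections 3 and 4, and deduce the Theorem in Section 5.

## 3. The embedding lemma

### The reduced graph

Apply the regularity lemma to $G[U_0]$ with parts $U_0\cap L$ and $U_0\setminus L$. Let $\varepsilon\to0$ so slowly that $t\le\log k$. The clusters have size $m=\Theta(k/t)$.

The graph $R$ joins two clusters if they form an $\varepsilon$-regular pair of density at least $\rho=\varepsilon^{1/4}$. The *weight* $d(C,D)$ is this density on edges of $R$, and $0$ otherwise. Put $\deg C=\sum_Dd(C,D)$. Neighbourhoods $N(\cdot)$ are taken in $R$.

Let $CD\in E(R)$, and let $Y\subseteq D$ have more than $\varepsilon m$ vertices. By regularity, all but $\varepsilon m$ vertices of $C$ are *typical* to $Y$, meaning that they have at least $(d(C,D)-\varepsilon)|Y|$ neighbours in $Y$.

### Seeds and shrubs

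Root $T$ and colour it properly with colours 1 and 2. Repeatedly pick a deepest vertex whose remaining subtree has more than $k^{3/4}$ vertices, and remove that subtree. The picked vertices and the root form a set $W_0$ of size $O(k^{1/4})$.

The smallest subtree $T_0$ containing $W_0$ has maximum degree at most $|W_0|$. Add to $W_0$ all $T_0$-neighbours of its vertices of colour 2. This gives a set $W$ of $O(\sqrt k)$ *seeds*. The components of $T-W$ are the *shrubs*, and each has at most $k^{3/4}$ vertices.

All seeds adjacent to a given shrub have the same colour. Indeed, if there are two or more, they are joined to the shrub by edges of $T_0$, so they all have colour 1.

A shrub $F$ is on *side $i$* if its adjacent seeds have colour $i$. Its vertices of colour $i$ are *far* and the others are *near*, so only near vertices are adjacent to seeds. Let $F$ have $x_F$ near and $y_F$ far vertices. Summing over the shrubs on side $i$, put
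$$x_i=\sum x_F,\qquad y_i=\sum y_F,\qquad s_i=x_i+y_i,\qquad \mu_i=\sum\min\{x_F,y_F\}.$$
Then $k-o(k)\le s_1+s_2\le k$. From now on the two colours play symmetric roles.

### Plans and loads

Fix an edge $H_1H_2$ of $R$. A *plan* for a shrub $F$ on side $i$ is a probability distribution on ordered pairs $(C,D)$ with $C\in N(H_i)$ and $D\in N(C)$. The near vertices are meant to go to $C$ and the far vertices to $D$.

Let $\pi_F$ and $\sigma_F$ be the distributions of $C$ and $D$. We require $\pi_F(C)=O(1/t)$. With $0/0=0$, the *load* of $F$ on a cluster $C$ is
$$\lambda_F(C)=\max\left\{\frac{x_F\pi_F(C)}{d(H_i,C)},\ \ x_F\pi_F(C)+y_F\sigma_F(C)\right\}.$$

**Lemma 4.** *Let $T^*$ be $T$ with some (possibly no) leaves deleted from its shrubs. Suppose the shrubs of $T^*$ have plans whose total load on each cluster is at most $m-\Omega(m)$. Then $T^*$ embeds in $G$ with the seeds of colour $i$ in $H_i$, and with each shrub in a pair from the support of its plan.*

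*Proof.* Let the total loads be at most $(1-3\eta)m$, where $\eta>0$ is constant. Put $\delta=\varepsilon^{1/3}$. Reserve sets $H_i^\circ\subseteq H_i$ of size $\lceil\eta m\rceil$ for the seeds.

We take the seeds from the root downwards, and embed each seed followed by the shrubs directly below it. We ensure that the image of the parent of a seed of colour $i$ has at least $(\rho-\varepsilon)\eta m$ neighbours in $H_i^\circ$.

*Choosing pairs.* When a seed is embedded, at most $\sqrt\varepsilon\,t$ clusters will be *closed* to its shrubs. Condition the plan of each such shrub $F$ on $C$ not being closed. This multiplies probabilities by at most $1+O(\sqrt\varepsilon)$.

A choice of $(C,D)$ for $F$ gives a vector $u_F\in\mathbb R^{2t}$, which records the numbers of near and of far vertices sent to each cluster. Let $\bar u_F$ be its mean under the conditioned plan. Choose $(C,D)$ in the support so that $u_F-\bar u_F$ has nonpositive inner product with the sum of these differences over all earlier shrubs.

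The squared norm of this sum then never exceeds $\sum_F4|F|^2=O(k^{7/4})$. Since $k^{7/8}+\sqrt\varepsilon\,m=o(\delta m)$, any run of consecutive shrubs sends to each cluster $C$ at most
$$\sum x_F\pi_F(C)+o(\delta m)\ \text{ near vertices and }\ \sum y_F\sigma_F(C)+o(\delta m)\ \text{ far vertices}.\tag{1}$$

*Embedding a seed.* Let $w$ be the next seed, of colour $i$. Let $\xi_C,\zeta_C,\lambda_C$ be the sums of $x_F\pi_F(C)$, $y_F\sigma_F(C)$, $\lambda_F(C)$ over the shrubs directly below $w$. By (1), the set $C^*$ of unused, unreserved vertices of $C$ has size at least $\lambda_C+\eta m$.

All but $\sqrt\varepsilon\,m$ vertices of $H_i$ are typical to all but $\sqrt\varepsilon\,t$ of the sets $C^*$ with $C\in N(H_i)$. Since $|W|+(\sqrt\varepsilon+\varepsilon)m=o(\rho m)$, we can map $w$ to such a vertex $v\in H_i^\circ$ that is unused, typical to $H_{3-i}^\circ$, and adjacent to the image of the parent of $w$ (if any). Close those $C\in N(H_i)$ for which $v$ is not typical to $C^*$.

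*Embedding its shrubs.* If $C\in N(H_i)$ is not closed, the number of neighbours of $v$ in $C^*$ is at least
$$d(H_i,C)(\lambda_C+\eta m)-\varepsilon m\ \ge\ \xi_C+\rho\eta m-\varepsilon m .$$
As $\delta=o(\rho)$, we can choose among them a set $E_C$ of $\lceil\xi_C+\delta m\rceil$ vertices typical to $H_i^\circ$. For all other clusters put $E_C=\emptyset$. Since $\lambda_C\ge\xi_C+\zeta_C$, every set $O_C=C^*\setminus E_C$ has at least $\zeta_C+\delta m$ vertices.

Let a shrub directly below $w$ have chosen the pair $(C,D)$. By (1), both $E_C$ and $O_D$ still have at least $\delta m/2$ unused vertices. The density between these unused sets is at least $\rho/2$, so they span a bipartite subgraph of minimum degree at least $\rho\delta m/8>k^{3/4}$. Embed the shrub there greedily, with its near vertices in $E_C$. Their images are adjacent to $v$ and typical to $H_i^\circ$, as required. ∎

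The next lemma gives our main plan. Given a matching, write $C'$ for the partner of $C$.

**Lemma 5.** *Let $M$ be a matching in $R$. Give its clusters numbers $z_C=z_{C'}\ge0$, and put $z_C=0$ elsewhere. Write $\alpha_C=d(H_i,C)$ and*
$$a=\sum_{C\in V(M)}z_C\alpha_C,\qquad b=\sum_{C\in V(M)}z_C\alpha_C(1-\alpha_{C'}).$$
*If $a>0$ and $z_C=O(a/t)$ for all $C$, then side $i$ has plans whose total load on each $C$ is at most*
$$\frac{z_C}{a}\left(s_i-\frac{b\,\mu_i}{2a}\right).$$

*Proof.* For a shrub $F$, write $x=x_F$, $y=y_F$ and $c=\min\{x,y\}/(x+y)$. Give $(C,C')$ the probability
$$\frac{z_C\alpha_C\bigl(1+c(1-\alpha_{C'})\bigr)}{a+cb}.$$
Put $\alpha=\alpha_C$ and $\beta=\alpha_{C'}$. Since $cx\le y$ and $cy\le x$, we have $x(1+c(1-\beta))\le x+y$, and
$$x\alpha(1+c(1-\beta))+y\beta(1+c(1-\alpha))\le x\alpha+y(1-\beta)+y\beta+x(1-\alpha)=x+y.$$
As $0\le cb\le a$, it follows that
$$\lambda_F(C)\le\frac{z_C(x+y)}{a+cb}\le\frac{z_C(x+y)}a\left(1-\frac{cb}{2a}\right).$$
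Now sum over $F$. ∎

## 4. Proof of Proposition 3

All but $o(k^2)$ edges of $G$ meeting $U_0$ are represented in $R$. Hence all but $o(t)$ of the clusters inside $L$ have degree at least $k/m-o(t)$. Delete the exceptions from $R$. As $U_0$ is rich, deleting $o(t)$ more clusters makes those inside $L$ a strict majority.

Still only $o(k^2)$ edges are unrepresented. Every remaining cluster inside $L$ has degree at least $\kappa$, for some
$$\kappa=(1-o(1))\,k/m=\Theta(t).$$

Choose a minimal set $\mathcal L$ of clusters inside $L$ with $|\mathcal L\cup N(\mathcal L)|<2|\mathcal L|$. Put $\mathcal S=N(\mathcal L)\setminus\mathcal L$. Then $|\mathcal L|>|\mathcal S|$, $|\mathcal L|>\kappa/2$, and
$$|\mathcal Y|\le2|N(\mathcal Y)|\qquad\text{for all }\mathcal Y\subseteq\mathcal S,\tag{2}$$
since otherwise $\mathcal L\setminus N(\mathcal Y)$ would be a smaller choice.

**Lemma 6.** *If $H_i\in\mathcal L$, then side $i$ has plans whose total load on each $C$ is at most $x_i/\kappa+y_i\sigma(C)$. Here $\sigma$ is a probability distribution with $\sigma(C)\le2/\kappa$ for all $C$.*

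*Proof.* Put $\pi(C)=d(H_i,C)/\deg H_i\le1/\kappa$. Every $\mathcal Y\subseteq N(H_i)$ satisfies $\pi(\mathcal Y)\le2|N(\mathcal Y)|/\kappa$. This follows from (2) if $\mathcal Y\subseteq\mathcal S$, and from $|N(\mathcal Y)|\ge\kappa$ otherwise. By the weighted form of Hall's theorem, $\pi$ can be moved along edges of $R$ to a distribution $\sigma\le2/\kappa$. Use this as the plan of every shrub on side $i$. ∎

Call side $i$ *light* if $x_i+2y_i\le k-\Omega(k)$. The loads in Lemma 6 are then at most $m-\Omega(m)$. Call side $i$ *thin* if $\mu_i=o(k)$. Since $x_i+2y_i\le2s_i-\mu_i$, a side with $s_i\le k/2+o(k)$ is thin or light.

### Step 1. No thin side has $s_i\ge k/2-o(k)$

Suppose one does. Then the other side is thin or light.

By Lemma 2, applied to the unions of $\mathcal L$ and $\mathcal S$, the edges inside $\mathcal L$ have total weight $\Omega(t^2)$. So $R[\mathcal L]$ has a subgraph $R'$ in which every cluster has $\Omega(t)$ neighbours and every edge has weight $\Omega(1)$. Take $H_1H_2$ in $R'$.

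On each thin side, delete all leaves of $T$ from the shrubs. Each surviving vertex in the larger colour class of a shrub has a child in the smaller class or in $W$. So at most $2\mu_i+|W|=o(k)$ shrub vertices survive on a thin side $i$.

As the plan of each pruned shrub on side $i$, take two steps of the simple random walk in $R'$ from $H_i$. Both marginals are $O(1/t)$, so these shrubs put a total load of $o(m)$ on each cluster. If one side is not thin, use Lemma 6 for it. Lemma 4 now embeds the pruned tree with the neighbours of all deleted leaves in $L$. Thus $T\subseteq G$, a contradiction.

Number the sides so that $s_1\ge s_2$. By Step 1, **$\mu_1=\Omega(k)$ and side 2 is light.**

### Step 2. A matching that covers two adjacent neighbourhoods

Let $R_0$ be the graph on $\mathcal L\cup\mathcal S$ formed by the edges of $R$ that meet $\mathcal L$. Apply the Gallai–Edmonds theorem to $R_0$, and extend the matching inside the components. We get a set $Q$ and a matching $M$ that matches $Q$ into distinct components of $R_0-Q$ and misses at most one cluster of each component.

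Let $\mathcal K$ be the set of clusters in $\mathcal L\setminus Q$ that have a neighbour in $\mathcal L\setminus Q$. We show that $\mathcal K\ne\emptyset$.

Suppose not. Then $R_0-Q$ is bipartite, so its factor-critical components are single clusters.

If no edge joins $\mathcal L\setminus Q$ to $\mathcal L\cap Q$, then $M$ matches $\mathcal L\cap Q$ into $\mathcal S\setminus Q$. Hence $|\mathcal L\setminus Q|>|\mathcal S\cap Q|$. But all neighbours of $\mathcal L\setminus Q$ lie in $\mathcal S\cap Q$, contrary to Lemma 2.

So there is an edge $H_1H_2$ with $H_1\in\mathcal L\setminus Q$ and $H_2\in\mathcal L\cap Q$. Use Lemma 6 for side 2. Use Lemma 5 for side 1, with
$$z_C=\frac{k-x_2}{\kappa}-y_2\max\{\sigma(C),\sigma(C')\}\qquad(C\in V(M)).$$
These numbers are $\Theta(m)$ because side 2 is light. Since $N(H_1)\subseteq Q$ and each edge of $M$ has exactly one end in $Q$,
$$b=a\ge k-x_2-y_2\ge s_1 .$$
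Also $a=O(k)$. So side 1 puts load at most $z_C(1-\mu_1/(2a))=z_C-\Omega(m)$ on each $C\in V(M)$, while side 2 puts at most $k/\kappa-z_C$. Clusters outside $M$ carry only the light side. Lemma 4 gives $T\subseteq G$, a contradiction.

### Step 3. Neighbourhoods are unions of matching edges

Let $H\in\mathcal K$ and let $M^*$ be any matching in $R$. Write $a(H,M^*)$ and $b(H,M^*)$ for the sums in Lemma 5, with $H_i=H$ and $z_C=1$ on $V(M^*)$. The matching $M$ misses at most one neighbour of $H$, so $a(H,M)\ge\kappa-1$. We claim that
$$a(H,M^*)\ge\kappa-o(t)\quad\Longrightarrow\quad a(H,M^*)=\kappa+o(t)\ \text{ and }\ b(H,M^*)=o(t).\tag{3}$$

Take $H_1=H$, and let $H_2\in\mathcal K$ be a neighbour of $H$. Apply Lemma 5 with $M^*$ on side 1 and $M$ on side 2. With $a=a(H,M^*)$ and $b=b(H,M^*)$, the total load on each cluster is at most
$$\frac{s_1}{a}-\frac{b\,\mu_1}{2a^2}+\frac{s_2}{\kappa-1}.$$
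We have $s_1+s_2\le k$ and $s_1\ge\mu_1=\Omega(k)$. So if (3) failed, this would be at most $m-\Omega(m)$, and Lemma 4 would embed $T$. This proves (3).

Consider the edges $CC'$ of $M$ with $d(H,C)+d(H,C')>1$. Both ends of such an edge are adjacent to $H$. At most one of these edges meets $Q$, since at most one edge of $M$ joins $Q$ to the component of $H$. Let $\Gamma(H)$ be the union of those that avoid $Q$. Each of these edges meets $\mathcal L$, and therefore meets $\mathcal K$.

For $\alpha,\beta\in[0,1]$ we have
$$\alpha(1-\beta)+\beta(1-\alpha)\ge\tfrac12\min\{\alpha+\beta,\,2-\alpha-\beta\}.$$
So (3), applied to $M$, gives for all $H\in\mathcal K$
$$\sum_C\bigl|d(H,C)-\mathbf 1_{\Gamma(H)}(C)\bigr|=o(t),\qquad|\Gamma(H)|=\kappa+o(t).\tag{4}$$

### Step 4. Such a neighbourhood is a block

Fix $H\in\mathcal K$. Put $\Gamma=\Gamma(H)$ and $\operatorname{out}(C)=\sum_{D\notin\Gamma}d(C,D)$. Primes denote partners in $M$. We first show that
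$$\sum_{C\in\Gamma\cap\mathcal K}\operatorname{out}(C')=o(t^2).\tag{5}$$

Suppose not. Then there is a set $\mathcal C\subseteq\Gamma\cap\mathcal K$ of $\Omega(t)$ clusters, on distinct edges of $M$, whose partners each have at least $2|\mathcal C|$ neighbours outside $\Gamma$.

Each member of $\mathcal C$ has at least $\kappa-|\Gamma\setminus\mathcal C|=|\mathcal C|-o(t)$ neighbours outside $\Gamma\setminus\mathcal C$. So we can greedily choose $\Omega(t)$ disjoint edges that meet $\mathcal C$ and avoid $\Gamma\setminus\mathcal C$. For each $C\in\mathcal C$ that they cover, match $C'$ to a new cluster outside $\Gamma$. Keep $M$ on the rest of $\Gamma$. The resulting matching covers $\Gamma$ and has $\Omega(t)$ edges leaving $\Gamma$. By (4), this contradicts (3). So (5) holds.

Now let $C\in\Gamma\cap\mathcal K$. The set $\Gamma(C)\setminus\Gamma$ is a union of edges of $M$, each meeting $\mathcal K$. So (4), applied to $C$, gives
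$$\operatorname{out}(C)\le2\sum_{D\in\mathcal K\setminus\Gamma}d(C,D)+o(t).$$
For each $D\in\mathcal K$, (4) also gives $\sum_{C\in V(M)}|d(C,D)-d(C',D)|=o(t)$. Therefore
$$\sum_{C\in\Gamma\cap\mathcal K}\operatorname{out}(C)\le2\sum_{C\in\Gamma\cap\mathcal K}\operatorname{out}(C')+o(t^2)=o(t^2).$$

Every cluster of $\Gamma$ is $C$ or $C'$ for some $C\in\Gamma\cap\mathcal K$. So the union of $\Gamma$ is isolated, and at least half of it lies in $L$. By (4) it has $k+o(k)$ vertices, so it is a block. ∎

## 5. The exact argument

Let $U$ be a block and let $A=U\cap L$. The vertices of $A$ have degree at least $k$, so only $o(k^2)$ pairs in $A\times U$ are non-adjacent. After deleting $o(k)$ vertices, $U$ is *clean*. This means that, for some positive integer $g=o(k)$,

* each vertex of $A$ is adjacent to all but at most $g$ vertices of $U$, and
* each vertex of $U$ is adjacent to all but at most $g$ vertices of $A$.

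By Proposition 3, applied to $V(G)$, there is a clean block. Split it into $X\subseteq A$ and $Y$, both of size $k/2+o(k)$. Lemma 1 shows that every vertex cover of $T$ has at least $k/2-o(k)$ vertices. By König's theorem,
$$T\text{ has a matching that misses only }o(k)\text{ vertices.}\tag{6}$$
In particular, after discarding $o(k)$ leaves, the remaining leaves of $T$ have distinct neighbours.

Let $r$ be a deepest vertex of $T$ with at least $k/5$ proper descendants. Re-root $T$ at $r$, and call the components of $T-r$ *branches*. Every branch has at most $4k/5$ vertices. The branches with at most $k/5+1$ vertices contain at least $k/5$ vertices in total.

In the next two lemmas, $U$ is a clean block, $A=U\cap L$ and $v\in A$. The first lemma supplies extra room when $|U|<k$. It is our only use of the minimality of $G$.

**Lemma 7.** *Let $Z$ be a set of $o(k)$ vertices outside $U$. Call a path an* ear *if it has length 2, 4 or 6, its ends lie in $A\setminus\{v\}$, and its interior avoids $U\cup Z$. There are $o(k)$ disjoint ears that together with $U\cup Z$ cover at least $k$ vertices.*

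*Proof.* Add disjoint ears one at a time, and let $K$ be the union of $U$, $Z$ and the ears. Stop once $|K|\ge k$. Only $o(k)$ ears are ever added, so $|K\setminus U|=o(k)$.

Suppose we get stuck with $|K|\le k-1$. Let $A_0$ be $A$ without $v$ and the ends of the ears. Every vertex of $A_0$ has at least two neighbours outside $K$. No two vertices of $A_0$ share such a neighbour, as that would give a new ear.

An *exit* is a path of length 1 or 2 that starts in $A_0$, otherwise avoids $K$, and ends in $L$. Let $J$ be the vertex set of a maximal family of disjoint exits.

Suppose $|J|=\Omega(k)$. Since $U$ is isolated, $\Omega(k)$ of these exits have the same length and end at vertices with at least $k/2$ neighbours outside $K$. As $n=O(k)$, two of these ends have more than four common neighbours outside $K$. Joining the two exits through a common neighbour on neither of them gives a new ear. Hence $|J|=o(k)$.

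Put $A_1=A_0\setminus J$, and let $D$ be the set of neighbours of $A_1$ outside $K\cup J$. Then $|D|\ge2|A_1|-|J|$. By the maximality of the family of exits, all neighbours of $A_1\cup D$ in $L$ lie in $K\cup J$, and $D\cap L=\emptyset$.

So $G-(A_1\cup D)$ has at most $n-3|A|+o(k)$ vertices, and at least $n/2-|A|-o(k)$ of them still have degree at least $k$. This is more than half, contradicting the minimality of $G$. ∎

**Lemma 8.** *Suppose some branches (possibly none), with $z$ vertices in total, are embedded disjointly outside $U$ with their roots adjacent to $v$. Then $2|A|+z\le k$.*

*Proof.* Suppose $2|A|+z\ge k+1$. Map $r$ to $v$, and let $Z$ be the image of the embedded branches.

Take a proper 2-colouring of the forest of remaining branches. Name its classes $X$ and $Y$ so that $|X|\le|Y|$. Let $Y^\circ$ be the set of vertices in $Y$ that are not leaves of $T$. Each of them has a child in $X$. So, for any such colouring,
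$$|Y^\circ|\le|X|\le(k-z)/2<|A|.\tag{7}$$
It suffices to embed $X\cup Y^\circ$ so that the parents of the leaves in $Y$ land in $A$.

We may set aside *buffers*, to be embedded after the rest. A buffer is a set of $4g$ vertices of $X$, or of $Y^\circ$. All buffer vertices will have degree at most 2 and be at pairwise distance at least 3.

There are three cases. Note that if $z=o(k)$, the remaining branches can be split into two groups of at least $k/6$ vertices each.

**(a) $z=\Omega(k)$.** Then $|X|,|Y^\circ|\le k/2-\Omega(k)$. We use no buffers.

**(b) $z=o(k)$, and both groups contain $\Omega(k)$ leaves of $T$.** Before naming the classes, swap the colours on one group if necessary, so that both classes contain $\Omega(k)$ leaves. Then $|X|+|Y^\circ|\le k-\Omega(k)$. By (6), we can choose a buffer in $X$ consisting of leaves with distinct parents.

**(c) $z=o(k)$, and some group contains only $o(k)$ leaves of $T$.** We may assume that $Y$ contains a leaf: this follows from (7) if $|Y|>|X|$, and otherwise we can exchange the names. Thus $1+|X|+|Y^\circ|\le k-z$. Take ears as in Lemma 7. Together with $U$, they have enough vertices for $\{r\}\cup X\cup Y^\circ$.

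All but $o(k)$ vertices of the group have degree 2 in $T$, and these form $o(k)$ paths. So the group contains $\Omega(k)$ disjoint paths, each consisting of ten vertices of degree 2. Use a different one of these paths for each ear and each buffer vertex, always avoiding its two end vertices. Map a subpath with both ends in $X$ onto each ear, and choose buffers in both $X$ and $Y^\circ$.

*Completing the embedding.* Split the unused vertices of $U$ into two *targets*: a subset of $A$ for the unembedded part of $X$, and the rest for the unembedded part of $Y^\circ$. Any used vertex of $A\setminus\{v\}$ is the image of a vertex of $X$. So, by (7) and the counts above, we can make each target at least as large as its part, and larger by at least $4g$ if that part has no buffer.

Embed the remaining non-buffer vertices of $X\cup Y^\circ$ into their targets, from the root downwards. Each has at most two embedded neighbours: its parent, and possibly a child mapped to the end of an ear. Since $U$ is clean, at most $2g$ vertices of the target are unsuitable. More than $4g$ are unused, so this succeeds.

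For each buffer, take $4g$ unused vertices of its target. Each buffer vertex can be mapped to all but $2g$ of them. Each of them can receive all but $g$ of the buffer vertices, because these have disjoint neighbourhoods in $T$. Hall's theorem now embeds the buffer.

Finally add the leaves in $Y$. This gives $T\subseteq G$, a contradiction. ∎

### Proof of the Theorem

By Lemma 8 with $z=0$, every clean block has at most $k/2$ vertices in $L$. So removing disjoint clean blocks from $V(G)$ leaves an isolated rich set. Applying Proposition 3 a bounded number of times, we obtain disjoint clean blocks $U_1,\dots,U_h$ that cover all but $o(k)$ vertices. The sets $A_i=U_i\cap L$ and $B_i=U_i\setminus L$ all have size $k/2+o(k)$.

**No vertex of $L$ has $\Omega(k)$ neighbours in each of two blocks.** Suppose $v\in L$ has at least $f=\Omega(k)$ neighbours in each of $U_1$ and $U_2$. Map to $v$ a vertex $u$ of $T$ such that every component of $T-u$ has at most $(k+1)/2$ vertices.

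List the components of $T-u$ with at least two vertices in decreasing order of size. There are at most $k/2$ of them, and we root each at its neighbour of $u$. Map the first $2f$ roots (or all of them, if there are fewer) to neighbours of $v$, alternately in $U_1$ and $U_2$. Map the other roots to any unused neighbours of $v$ in the blocks. Assign each component to the block containing its root.

If there are at least $2f$ components, each block is assigned at most $k-2f$ vertices. Otherwise, by the alternation, each is assigned at most $(3k+1)/4$ vertices. By (6), embedding the components in the bipartite graphs $G[A_i,B_i]$ therefore needs at most $k/2-\Omega(k)$ vertices of each $A_i$ and each $B_i$. These graphs have minimum degree $k/2-o(k)$, so this can be done greedily. Adding the leaves at $u$ embeds $T$, a contradiction.

It follows that every vertex of $L$ outside the blocks has $k-o(k)$ neighbours in one block. Add it to that block. The blocks remain clean, and the sets $A_i$ now partition $L$. By Lemma 8, we still have $|A_i|\le k/2$.

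**The final count.** For $v\in A_i$, call a neighbour $w\notin A_i$ an *outlet* of $v$ if $w$ has at least $k/4$ neighbours in $L\setminus A_i$. Since the blocks are clean, every vertex of $L\setminus A_i$ has that many neighbours there.

Each $w\notin L$ is a non-outlet neighbour of at most $k/2$ vertices of $L$. This is clear if those vertices all lie in one $A_i$. If they meet two different sets $A_i$, then $w$ has fewer than $k/4+k/4$ neighbours in all of $L$.

Since $|L|\ge n/2$, some vertex $v$ of $L$, say $v\in A_i$, has at most $k/2$ non-outlet neighbours outside $L$. It has at most $|A_i|-1$ neighbours in $A_i$. So it has at least
$$j=\lfloor k/2\rfloor+1-|A_i|$$
outlets, where $1\le j=o(k)$. Fix $j$ of them, and remove from $U_i$ any that lie in it. This leaves a clean block with the same $A_i$.

By (6), only $o(k)$ branches are single vertices. So we can pick branches with between $2$ and $k/5+1$ vertices, one at a time, until their total size $z$ is at least $2j$. At most $j$ branches are picked, and $z\le k/5+o(k)<k/4$. Map their roots to distinct vertices among the $j$ outlets, and embed the rest of these branches greedily in $L\setminus A_i$. Now
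$$2|A_i|+z\ \ge\ 2\lfloor k/2\rfloor+2\ >\ k,$$
contradicting Lemma 8. This proves the Theorem. ∎

## References

1. M. Ajtai, J. Komlós, E. Szemerédi, On a conjecture of Loebl, in *Graph Theory, Combinatorics, and Algorithms* (Kalamazoo, 1992), Wiley, 1995, 1135–1146.
2. O. Cooley, Proof of the Loebl–Komlós–Sós conjecture for large, dense graphs, *Discrete Math.* 309 (2009), 6190–6228.
3. A. Davoodi, D. Piguet, H. Řada, N. Sanhueza-Matamala, The asymptotic version of the Erdős–Sós conjecture and beyond, arXiv:2603.17755.
4. R. Diestel, *Graph Theory*, 3rd ed., Springer, 2005.
5. P. Erdős, Z. Füredi, M. Loebl, V. T. Sós, Discrepancy of trees, *Studia Sci. Math. Hungar.* 30 (1995), 47–57.
6. J. Hladký, J. Komlós, D. Piguet, M. Simonovits, M. Stein, E. Szemerédi, The approximate Loebl–Komlós–Sós conjecture I–IV, *SIAM J. Discrete Math.* 31 (2017), 945–1148.
7. J. Hladký, D. Piguet, Loebl–Komlós–Sós conjecture: dense case, *J. Combin. Theory Ser. B* 116 (2016), 123–190; arXiv:0805.4834.
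8. J. Komlós, M. Simonovits, Szemerédi's regularity lemma and its applications in graph theory, in *Combinatorics, Paul Erdős is Eighty*, Vol. 2, 1996, 295–352.
9. D. Piguet, M. Stein, An approximate version of the Loebl–Komlós–Sós conjecture, *J. Combin. Theory Ser. B* 102 (2012), 102–125.
10. B. Reed, M. Stein, The Erdős–Sós conjecture in dense graphs, arXiv:2609.05417.
11. O. Riordan, A. Scott, A short proof of the Erdős–Sós conjecture, arXiv:2609.15893.
12. Y. Zhao, Proof of the $(n/2-n/2-n/2)$ conjecture for large $n$, *Electron. J. Combin.* 18 (2011), P27.
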